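\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bt}{\boxtimes}
\newcommand{\pa}{\partial}
\newcommand{\ha}{\frac12}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\begin{center}
{\Large\bf Rationality of the simple Virasoro vertex operator algebras in odd characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\F$ be a field of characteristic $p>2$. The simple Virasoro vertex operator algebra $L(c,0)_\F$ is shown to be rational for every $c\in\F$. In fact, every weak module is completely reducible. This includes the case $c=\ha$, $p=7$ left open by Dong and Ren. It is also shown that the reduction modulo $p$ of $L(\frac7{10},0)$ is neither simple nor rational for infinitely many $p$.
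\end{abstract}

\section{Introduction}

The subject of this paper is the representation theory of the simple Virasoro vertex operator algebra $L(c,0)_\F$ over a field $\F$ of characteristic $p>2$. Over $\C$, the algebra $L(c,0)$ is rational only for the central charges $c_{r,s}=1-6(r-s)^2/rs$ with $r,s\ge2$ coprime \cite{DMZ}, \cite{W1}.

The modular theory was initiated by Dong and Ren \cite{DR}. Using free fermions, they proved that $L(\ha,0)_\F$ is rational for $p\neq7$, and they left the case $p=7$ open. The first higher Zhu algebra in that case was recently studied in \cite{H}. Wang \cite{W2} proposed an extension of their results to the unitary series for large $p$. For arbitrary $c$, Jiao, Li and Mu \cite{JLM} showed that the quotient of the universal Virasoro vertex operator algebra by its $p$-center is $C_2$-cofinite with semisimple Zhu algebra. Griffin \cite{G1} proved that this quotient is neither rational nor simple. He asked whether McRae's criterion \cite{M1} for the rationality of simple $C_2$-cofinite vertex operator algebras with semisimple Zhu algebra holds in positive characteristic. To our knowledge, rationality of $L(c,0)_\F$ for general $p$ was known only for $c=0$ and $c=\ha$.

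We settle the rationality problem for all central charges and all odd primes.

\begin{thm}\label{main}
Let $\F$ be a field of characteristic $p>2$ and let $c\in\F$. Then every weak $L(c,0)_\F$-module is a direct sum of modules $L(c,h)_\F$ with $h\in\F_p$. In particular, $L(c,0)_\F$ is rational. This applies to $L(\ha,0)_\F$ in characteristic $7$.
\end{thm}

The theorem is not obtained by reduction from characteristic zero. It was suggested in \cite{DR} that a form of a rational vertex operator algebra should stay simple and rational modulo almost all primes. We show that this fails for the standard form of $L(\frac7{10},0)$ at every prime $p\equiv7\pmod{10}$. This also disproves Conjecture 1(1) of \cite{W2}. We give an upper bound for the set of weights $h$ occurring in Theorem \ref{main}, but we do not determine this set in general.

The proof does not require knowledge of the singular vectors, and it has three steps. First, $L_0$ records degrees only modulo $p$, so irreducible modules could be linked in cycles of nonzero total degree. We exclude this using trace functions on the Tate curve and Igusa's monodromy theorem. It follows that the modules form a finite category. Second, we construct a fusion product and prove that it is exact by counting lengths. Third, exactness and the fact that Virasoro fusion rules are at most one force semisimplicity.

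Several ideas come from characteristic zero. The trace functions are those of Zhu \cite{Z}. Conformal blocks, propagation and sewing go back to \cite{TUY}; see \cite{G2} for conformal blocks of modular vertex algebras. The fusion product is defined as in \cite{KL} and \cite{HL}. The idea of deducing rigidity from a bound on the growth of tensor powers is due to Etingof and Penneys \cite{EP}, and McRae \cite{M2} has recently proved rigidity for simple self-contragredient $C_2$-cofinite vertex operator algebras over $\C$. These results need a braided monoidal category, which we do not have here. Our exactness argument uses no coherence axioms.

Section 2 fixes notation and sets up conformal blocks. Section 3 contains the genus one argument, and Section 4 describes the category of modules. The fusion product is treated in Section 5. Theorem \ref{main} is proved in Section 6. Section 7 concerns the irreducible modules and reduction modulo $p$.

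\section{Basics}

Until the end of Section 6 we assume that $\F$ is algebraically closed and that $c\ne0$. (If $c=0$ then $L(c,0)_\F=\F$.) The Virasoro relations are
$$[L_m,L_n]=(m-n)L_{m+n}+\frac c2\binom{m+1}3\delta_{m+n,0}.$$
A module is {\em smooth} if each vector is killed by $L_n$ for $n\gg0$. Let $U^+$ be the enveloping algebra of $\bigoplus_{n>0}\F L_n$, graded so that $L_n\in U^+_n$.

Let $\bar V$ be the module induced from the trivial module $\F\vac$ of $\bigoplus_{n\ge-1}\F L_n$. Let $I$ be its maximal graded submodule, and put $V=\bar V/I=L(c,0)_\F$. By a {\em $V$-module} we mean a weak module. By \cite[Section 3]{DR}, this is a smooth module on which $Y(u,z)=0$ for all $u\in I$.

Write $L(h)=L(c,h)_\F$. It is irreducible also as an ungraded module \cite[Lemma 3.1]{DR}, and its only singular vectors are the multiples of the highest weight vector. A {\em graded} module $M=\bigoplus_{n\in\Z}M(n)$ is always assumed to be bounded below with finite dimensional pieces. Its graded dual $M'$ is a module via $(L_nw',w)=(w',L_{-n}w)$, and $L(h)'\cong L(h)$.

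\begin{lem}\label{res}
Let $M$ be a $V$-module.

(1) $L_0$ is diagonalizable on $M$ with eigenvalues in $\F_p$.

(2) Every vector of $M$ is killed by $U^+_{>N}$ for some $N$.

(3) If $M$ is finitely generated, then $M/\sum_{n\ge N}L_{-n}M$ is finite dimensional for all $N\geq1$.
\end{lem}

\pf Put $L_n^{[p]}=L_{np}$ if $p\mid n$, and $L_n^{[p]}=0$ otherwise. By \cite[Section 3]{JLM}, the elements $L_n^p-L_n^{[p]}$ are central and
$$Y(L_{-2}^p\vac,z)=\sum_{n\in\Z}(L_n^p-L_n^{[p]})z^{-p(n+2)}.$$
So $L_{-2}^p\vac$ is singular and lies in $I$. Hence $L_n^p=L_n^{[p]}$ on $M$, which gives (1). The quotient of $U^+$ by these relations and by the $L_n$ with $n\ge N$ is graded and finite dimensional. This and its analogue for negative $n$ give (2) and (3). \qed

\medskip

For a vector field $f=\sum f_n\xi^{n+1}\pa_\xi$ put $L(f)=\sum f_nL_n$. Then
$$[L(f),L(g)]=-L([f,g])+\tfrac c2\Res\,(\pa^{(3)}f)\,g\,d\xi,$$
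where $\pa^{(3)}$ is the divided third derivative. The form $(\pa^{(3)}f)g\,d\xi$ is invariant under M\"obius substitutions. This remains true if the coefficients of the substitution are series in $\xi^{p^2}$, since such series are constants for the divided derivatives of order at most $3$.

Let $R$ be a local Artinian $\F$-algebra. Consider an invertible substitution $\xi\mapsto\psi(\xi)\in R[[\xi]]$ with $\psi(0)$ nilpotent which preserves the cocycle. It acts on $\bar V\otimes R$ by
$$\psi\vac=\vac,\qquad \psi L(f)=L(\psi f)\psi.$$
We call $\psi$ {\em good} if it preserves $I\otimes R$. The good substitutions form a group acting on $V\otimes R$.

M\"obius substitutions are good (cf. \cite{LM}). Indeed, they act by products of scalings and exponentials of $L_{\pm1}$. The divided powers $L_{\pm1}^n/n!$ preserve the vacuum module over $\Z[\ha][c]$ and are adjoint to each other for the invariant form. So they preserve its radical $I$ over $\F$.

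We now define conformal blocks over a field $K\supset\F$. A {\em coordinate} at $z\in\mathbb P^1(K)$ is a M\"obius function vanishing at $z$. The default choices are $x-z$, and $1/x$ at $\infty$. Let $\g(z_1,\dots,z_m)$ be the Lie algebra of vector fields regular away from the distinct points $z_1,\dots,z_m$, where $m\geq1$. Place smooth modules $M_i$ at the $z_i$, with chosen coordinates. A field $f$ operates on $\bigotimes M_i$ by $\sum_iL(f|_{z_i})$, and the central terms cancel by the residue theorem. A {\em block} is a linear functional killed by all these operators. The space of blocks is denoted by $\B(M_1,\dots,M_m)$.

For a further point $w$, let $Z_w(M_1,\dots,M_m)$ be the space of functionals on $\bigotimes M_i$ killed by all fields in $\g(z_1,\dots,z_m)$ that vanish to sufficiently high order at $w$. The action of $\g(z_1,\dots,z_m,w)$ makes it a smooth module at $w$. For every smooth module $N$ at $w$,
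\begin{equation}\label{rep}
\B(M_1,\dots,M_m,N)=\Hom(N,Z_w(M_1,\dots,M_m)).
\end{equation}

\begin{lem}\label{fin}
If the $M_i$ are finitely generated graded $V$-modules, then $\B(M_1,\dots,M_m)$ is finite dimensional and commutes with extension of $K$. If $m=3$ and the $M_i$ are highest weight modules, its dimension is at most $1$.
\end{lem}

\pf For $n\ge2$ there is a field acting as $L_{-n}$ at $z_i$ and regular elsewhere. It raises the degrees of the other factors by at most one. By induction on total degree and Lemma \ref{res}(3), the coinvariants are finite dimensional.

If $m=3$, then for $n\ge1$ there is a field with leading term $L_{-n}$ at $z_i$ which vanishes at the other two points. The same induction shows that a block is determined by its value on the highest weight vectors. \qed

\begin{lem}\label{prop}
Let $\beta\in\B(M_1,\dots,M_m)$, where $M_1$ is a $V$-module.

(1) Place $V$ at any further point. Then $\beta$ extends uniquely to a block on $(V,M_1,\dots,M_m)$ whose value on $\vac$ is $\beta$.

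(2) For every $i$ and every coordinate at $z_i$, $\beta$ vanishes on the image of $Y(I,z)$ acting on $M_i$.
\end{lem}

\pf Let $x$ be a coordinate at $z_i$, and place $\bar V$ at $x=y$. Every germ of a vector field at $y$ is the sum of a regular germ and an element of $\g(z_1,\dots,z_m,y)$. As $\bar V$ is induced, $\beta$ has a unique extension $\beta_y$. Its values $\beta_y(u,a)$ are rational in $y$.

We claim that the Laurent expansion of $\beta_y(u,a)$ at $y=0$ is $\beta(Y(u,y)a)$, with $Y(u,y)$ acting on $M_i$. This is clear for $u=\vac$. To pass from $u$ to $L_{-k}u$ with $k\ge2$, use the invariance of $\beta_y$ under $f=(x-y)^{1-k}\pa_x$. At the points $z_j$ with $j\neq i$, expand $f=\sum_{n\geq0}y^nf_n$, where $f_n$ has its only pole at $x=0$. The invariance of $\beta$ under $f_n$ moves these terms back to $M_i$. The resulting operator on $M_i$ is
$$\sum_ny^nL(f_n)Y(u,y)-Y(u,y)L(f|_0)=Y(L_{-k}u,y).$$
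This proves the claim.

So (2) holds for $i$ and $x$ if and only if $\beta_y(I,\cdot)=0$ identically in $y$. This condition is independent of $i$ and $x$, since M\"obius substitutions are good. It holds for $i=1$. Both assertions follow. \qed

\medskip

By (2), $Z_w(M_1,\dots,M_m)$ is a $V$-module whenever $M_1$ is. Apply (2) also to the pairing between a graded $V$-module $M$ at $0$ and $M'$ at $\infty$. It shows that $M'$ is a $V$-module, and that $M$ remains a $V$-module when read in another coordinate.

\section{Trace functions and the degree function}

Let $f\in\g(0,1,\infty)$, and let $f^+$ and $f^-$ be its expansions in $x$ for $|x|>1$ and $|x|<1$. On any graded $V$-module the Jacobi identity gives
\begin{equation}\label{ward}
Y(L(f|_1)u,1)=L(f^+)Y(u,1)-Y(u,1)L(f^-).
\end{equation}
For $\theta\in1+p^2\Z_p$ put $\varphi_\theta(y)=(1+y)^\theta-1$. Since $(1+y)^{\theta-1}$ is a series in $y^{p^2}$, this substitution preserves the cocycle.

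\begin{prop}\label{igusa}
The substitution $\varphi_\theta$ is good for all $\theta\in1+p^3\Z_p$.
\end{prop}

\pf Let $K$ be an algebraic closure of $\F((q))$, and let $E=\mathbb G_m/q^\Z$ be the Tate curve \cite[Chapter V]{S}. Use the parameter $y=x-1$ at its origin. Let $\g\subset K((y))\pa_y$ consist of the vector fields on $E_K$ that are regular away from the origin. Define
$$\tau(u)=\tr_V\,Y(u,1)q^{\deg}\qquad(u\in\bar V),$$
and extend $\tau$ linearly over $K$. Then $\tau(\vac)\ne0$ and $\tau(I)=0$.

We first show that $\tau$ is killed by $\g$. By Tate's formulas for the Weierstrass coordinates, $\g$ is spanned by fields $f=\Phi(x)x\pa_x$ with $\Phi(qx)=\Phi(x)$, where $\Phi$ is a power series in $q$ with coefficients in $\F[x^{\pm1},(x-1)^{-1}]$. Let $\sum a_nx^n$ be the expansion of $\Phi$ for $|q|<|x|<1$. By periodicity its expansion for $1<|x|<|q|^{-1}$ is $\sum q^na_nx^n$. Moreover,
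$$\tr\,L_nY(u,1)q^{\deg}=q^{-n}\,\tr\,Y(u,1)L_nq^{\deg}.$$
So \eqref{ward} gives $\tau(L(f)u)=0$. All the sums converge $q$-adically.

Now choose a model $E_0$ of $E_K$ over $\F(j)$, where $j=j(E)$. An isomorphism $E_0\otimes K\cong E_K$ identifies the formal group of $E_0\otimes K$ with $\hat{\mathbb G}_m$. The group $\mathrm{Aut}(K/\F(j))$ acts on this identification through a character with values in $\mathrm{Aut}(\hat{\mathbb G}_m)=\Z_p^\times$. By Igusa's theorem (\cite{I}; see also \cite[Corollary 12.6.2]{KM}), the image of this character contains $1+p\Z_p$. Thus for each $\theta\in1+p^2\Z_p$ there is an automorphism $\sigma$ of $K$ over $\F$ such that
$$\sigma\g=\varphi_\theta\g,$$
where $\sigma$ acts on coefficients. The functional $\tau_\theta=\sigma\tau\sigma^{-1}\varphi_\theta$ on $\bar V\otimes K$ is therefore nonzero and killed by $\g$. It vanishes on the submodule $I_\theta=\varphi_\theta^{-1}(I)$.

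Since $\varphi_\theta(y)\equiv y$ modulo $y^{p^2}$ and $p^2-1>2p$, the operator $\varphi_\theta$ fixes $L_{-2}^p\vac$. So every $I_\theta$ contains $L_{-2}^p\vac$. Also, $\g$ contains a field with leading term $L_{-n}$ for each $n\ge3$. By induction on degree, any linear combination of the $\tau_\theta$ is determined by its values on $L_{-2}^k\vac$ for $0\le k<p$. Hence the $\tau_\theta$ span a space of dimension at most $p$.

Each module $(\bar V/I_\theta)\otimes K$ is irreducible. Its vectors killed by all $L_n$ with $n\geq-1$ are the multiples of $\vac$. So distinct $I_\theta$ give nonisomorphic quotients. By the Chinese remainder theorem, the corresponding $\tau_\theta$ are linearly independent. Thus the stabilizer of $I$ has index at most $p$ in $1+p^2\Z_p$, and so it contains $1+p^3\Z_p$. \qed

\medskip

We use this invariance to realize a scaling operator by a vertex operator. Let $o(u)$ denote the degree-preserving part of $Y(u,1)$.

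\begin{lem}\label{cut}
Fix $N,d\ge1$. Put $R=\F[\eta]/(\eta^N)$ and $\mu=(1-\eta^2)^{-2}$. There is $u\in V\otimes R$ with $u\equiv\vac$ modulo $\eta$ and the following property. If $M=\bigoplus_{k\ge0}M(k)$ is a graded $V$-module, $a\in M(k)$, $n\ge1$ and $k+n\le d$, then
$$o(u)L_{-n}a=\mu^nL_{-n}o(u)a.$$
\end{lem}

\pf Let $Q>\max(p^3,N,d)$ be a power of $p$, and put $s=(x-1)^{-Q}$. For $\alpha\in\eta R[s]$ consider the substitutions
$$U_\alpha:x\mapsto x+\alpha,\qquad \bar U_\alpha:x\mapsto x/(1+\alpha x).$$
They fix $s$ because $\alpha^Q=0$, so they compose like the corresponding matrices.

We claim that they are good at the point $x=-1$. Let $\alpha=\epsilon s^j$ with $\epsilon\in\eta R$. Put $w=x-1$ and $\theta=1+jQ$. Then
$$(w+\alpha)^\theta=(w+\alpha)w^{jQ}=w^\theta+\epsilon.$$
So $U_\alpha$ is the conjugate of a translation by $w\mapsto w^\theta$. Near $w=-2$, this map is $\varphi_\theta$ up to affine changes of variable. Hence $U_\alpha$ is good by Proposition \ref{igusa}, and general $\alpha$ follow by composition. The map $x\mapsto1/x$ fixes $-1$ and sends $s$ to $-1-s$. Conjugation by it gives the claim for $\bar U_\alpha$.

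Apply the identity
$$\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\beta&1\end{pmatrix}
=\begin{pmatrix}1&0\\\beta/\gamma&1\end{pmatrix}\begin{pmatrix}\gamma&0\\0&\gamma^{-1}\end{pmatrix}\begin{pmatrix}1&\alpha/\gamma\\0&1\end{pmatrix},\qquad\gamma=1+\alpha\beta,$$
with $\alpha=\eta s$ and $\beta=\eta$. It shows that
$$\psi:x\mapsto\lambda x,\qquad\lambda=(1+\eta^2s)^2,$$
is good at $-1$. Note that $\psi$ is an automorphism of $\mathbb P^1\setminus\{1\}$ over $R$.

Since $V\cong V'$ and M\"obius substitutions are good, there is a nondegenerate block $\langle\,,\rangle$ on two copies of $V$ placed at $1$ and $-1$. The functional $v\mapsto\langle\vac,\psi v\rangle$ is killed by every $f\in\g(1,-1)\otimes R$ for which $\psi f$ is regular at $1$. This includes all $f$ vanishing to high order at $1$. By Lemma \ref{res}(3), the functional equals $\langle u,\cdot\rangle$ for some $u\in V\otimes R$. Clearly $u\equiv\vac$ modulo $\eta$.

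By nondegeneracy, $L((\psi^{-1}g)|_1)u=0$ for all $g\in\g(-1)$. By density this holds for all $g$ regular at $1$. Take $g=x^{1-n}\pa_x$, so that $f=\psi^{-1}g=\lambda^nx^{1-n}\pa_x$. Then \eqref{ward} gives
$$L(f^+)Y(u,1)=Y(u,1)L(f^-).$$
Now $\lambda=1+O(x^{-Q})$ at $\infty$, and $\lambda=\mu^{-1}+O(x^Q)$ at $0$. Apply both sides to $a$ and take the component of degree $k+n$. The error terms vanish because $Q>d$, and the lemma follows. \qed

\medskip

Let $S$ be the set of $h$ for which $L(h)$ is a $V$-module. Then $S\subset\F_p$ by Lemma \ref{res}.

\begin{prop}\label{delta}
There is a function $\delta:S\to\Z$ with the following property. Suppose a graded highest weight $V$-module of weight $h$ has a nonzero singular vector of weight $h'$ lying $e$ degrees above its highest weight vector. Then $\delta(h')=\delta(h)+e$.
\end{prop}

\pf Draw an arrow $h\to h'$ with label $e$ for each such configuration. We must show that along any closed walk the sum $m$ of the labels, signed according to direction, is zero.

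Let $d$ exceed all the labels of the walk. Let $N$ be arbitrary, and take $u$ as in Lemma \ref{cut}. On a highest weight vector of weight $h$, the operator $o(u)$ acts by a scalar $f(h)\in1+\eta R$ depending only on $h$. In the module generated by that vector, it acts $e\le d$ degrees higher by $\mu^ef(h)$. So $f(h')=\mu^ef(h)$ for each arrow of the walk, and $\mu^m=1$ in $R$. As $N$ is arbitrary, $(1-\eta^2)^{2m}=1$ in $\F[[\eta]]$. This forces $m=0$. \qed

\section{The category of modules}

For $h\in S$, let $\Delta(h)$ be the largest quotient of the Verma module of weight $h$ that is a $V$-module. Grade $\Delta(h)$ and $L(h)$ so that the highest weight vector has degree $\delta(h)$. Let $\Cc$ be the category of graded $V$-modules of finite length whose composition factors are these graded modules $L(h)$. It is closed under $M\mapsto M'$.

\begin{prop}\label{cat}
(1) $\Delta(h)\in\Cc$. Every finitely generated graded $V$-module is a finite direct sum of shifts of objects of $\Cc$.

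(2) $\Cc$ has a projective generator $G$.

(3) Every Virasoro homomorphism between objects of $\Cc$ preserves degrees. Every $V$-module is a union of submodules belonging to $\Cc$.
\end{prop}

\pf (1) A nonzero graded subquotient of $\Delta(h)$ contains a homogeneous singular vector of some weight $h'\in S$. By Proposition \ref{delta} its degree is $\delta(h')$. Only finitely many degrees occur, so $\Delta(h)\in\Cc$.

By Lemma \ref{res}, a finitely generated graded $V$-module has a finite filtration by highest weight modules. So it has finite length. Consider a nonsplit extension of two graded irreducible modules. Their highest weight vectors have different degrees, because $L_0$ is diagonalizable. Thus the extension or its dual is a highest weight module, and both factors lie in the same shift of $\Cc$. The decomposition follows.

(2) Take the universal $V$-module generated by a vector of degree $\delta(h)$ that is killed by $U^+_{>\delta(h)-\min\delta}$. It is graded in our sense by Lemma \ref{res}(1). Its summand in $\Cc$ represents the exact functor $M\mapsto M(\delta(h))$. Let $G$ be the sum of these summands over $h\in S$.

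(3) A homomorphism between objects of $\Cc$ is a finite sum of homogeneous ones. Those of nonzero degree vanish, since each $L(h)$ occurs in only one degree.

By Lemma \ref{res}(2), every vector of a $V$-module lies in the image of a finitely generated graded $V$-module. By (1), every $V$-module is therefore a sum of images of objects of $\Cc$. Applying this to submodules, we see that every submodule of an object of $\Cc$ is graded. So these images belong to $\Cc$. \qed

\medskip

It follows that a $V$-module $M$ belongs to $\Cc$ as soon as $\Hom(G,M)$ is finite dimensional. By \eqref{rep} and Lemma \ref{fin}, the modules $Z_w(M_1,\dots,M_m)$ belong to $\Cc$ when the $M_i$ do and the points are $\F$-rational.

For $A,B,X\in\Cc$ placed at $1,0,\infty$ respectively, put
$$b(A,B,X)=\dim\B(A,B,X).$$

\begin{lem}\label{sym}
If each of $A,B,X$ is of the form $\Delta(h)$ or $L(h)$, then $b(A,B,X)$ is symmetric in its arguments and is at most $1$. Also $b(V,L(h),L(h))=1$.
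\end{lem}

\pf Read in another coordinate, $\Delta(h)$ is a $V$-module of the same length generated by a highest weight vector of weight $h$. So it is isomorphic to $\Delta(h)$, and the same then holds for its unique irreducible quotient $L(h)$. Symmetry follows by permuting the three points with M\"obius maps. The rest follows from Lemmas \ref{fin} and \ref{prop}(1). \qed

\section{The fusion product}

For $A,B\in\Cc$ placed at $1$ and $0$, define $A\bt B=Z_\infty(A,B)'\in\Cc$. By \eqref{rep},
\begin{equation}\label{fus}
\B(A,B,X)=\Hom(A\bt B,X').
\end{equation}
Hence $\bt$ is right exact in each variable. Lemma \ref{prop}(1) gives a natural isomorphism $V\bt B\cong B$. For irreducible $L$, Lemma \ref{sym} gives epimorphisms
\begin{equation}\label{ev}
L\bt L\to V,\qquad L\bt V\to L.
\end{equation}

\begin{lem}\label{sew}
Let $A,B,D,X\in\Cc$ be placed at $\epsilon,0,w,\infty$ over $\F((\epsilon))$. Here $w\in\F^\times$, and the coordinates at $w$ and $\infty$ are any coordinates defined over $\F$. There is a natural isomorphism
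$$\B(A,B,D,X)\cong\B(A\bt B,D,X)\otimes\F((\epsilon)),$$
where $A\bt B$ is placed at $0$.
\end{lem}

\pf Put $Z=Z_0(D,X)$, $t=x/\epsilon$ and $O=\F[[\epsilon]]$. After rescaling $A$ and $B$ by $\epsilon^{\deg}$, we may use the coordinates $t-1$ and $t$ for them.

Let $\beta$ be a block, and fix $v\in A\otimes B$. We first show that $\beta(v,\cdot)\in Z((\epsilon))$. Choose $m$ so that $v$ is killed by all fields vanishing to order $m$ at $t=0$ and $t=1$. Put $e=(x(x-\epsilon))^m$. Then $\beta(v,\cdot)$ is killed by $e\,\g(w,\infty)$.

For all large $n$, this space contains a field with a pole only at $w$ whose leading term is a unit of $O$ times $L_{-n}$. The same holds at $\infty$. As in Lemma \ref{fin}, the coinvariants of $D\otimes X\otimes O$ are a finitely generated $O$-module. So the values of $\beta(v,\cdot)$ on $D\otimes X$ have bounded denominators. For every $k$, the ideal $(e,\epsilon^k)$ of $O[x]$ contains a power of $x$. Hence each $\epsilon$-coefficient of $\beta(v,\cdot)$ lies in $Z$.

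Now let $\beta:A\otimes B\to Z((\epsilon))$ be any linear map. Let $f\in\F[t^{\pm1},(t-1)^{-1}]\pa_t$ have the expansion $\sum_{j\le j_0}f_jt^{j+1}\pa_t$ at $\infty$. The invariance of $\beta$ under $f$ reads
\begin{equation}\label{inner}
\beta(L(f)v)=\sum_jf_j\epsilon^{-j}L_j\beta(v).
\end{equation}
Equation \eqref{inner} for the fields $t^{j+1}\pa_t$ with $j\ge-1$ implies invariance under $\g(w,\infty)$. To see this, expand such a field in a Taylor series at $x=0$; both sides converge $\epsilon$-adically. These two families span all fields with poles at the four points. So $\beta$ is a block if and only if \eqref{inner} holds.

Write $\beta(v)=\sum_{k,n}\epsilon^{k+n}\beta^k_n(v)$ with $\beta^k_n(v)\in Z(n)$. Then \eqref{inner} says exactly that each $\beta^k=(\beta^k_n)_n$ belongs to
$$\B(A,B,Z')=\Hom(A\bt B,Z)=\B(A\bt B,D,X).$$
This space is finite dimensional, so its elements are determined by finitely many of the components $\beta^k_n(v)$. Therefore $\beta^k=0$ for $k\ll0$. The map $\beta\mapsto\sum_k\beta^k\epsilon^k$ is the required isomorphism. It is natural because the morphisms of $\Cc$ preserve degrees. \qed

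\begin{prop}\label{assoc}
There are isomorphisms, natural in $A,B,D\in\Cc$,
$$(A\bt B)\bt D\cong A\bt(B\bt D)\cong B\bt(A\bt D).$$
\end{prop}

\pf Place $A,B,D,X$ at $z,1,0,\infty$ over $\F(z)$. Embed $\F(z)$ in $\F((\epsilon))$ by $z=1+\epsilon$, by $z=1/\epsilon$ and by $z=\epsilon$. In the first case translate $x$, and in the second rescale $x$ by $\epsilon$. Lemma \ref{sew} then identifies $\B(A,B,D,X)$ with the scalar extensions of
$$\Hom((A\bt B)\bt D,X'),\quad\Hom(A\bt(B\bt D),X'),\quad\Hom(B\bt(A\bt D),X')$$
respectively.

These three functors are left exact in each variable. So they are determined by their values at $A=B=D=X=G$, regarded as finite dimensional modules over $\mathrm{End}(G)^{\otimes4}$. The three modules become isomorphic over a common extension of the three completions of $\F(z)$. By the Noether--Deuring theorem they are isomorphic over $\F$. \qed

\medskip

We make no claim about the pentagon or hexagon identities, and we do not need them.

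\begin{thm}\label{exact}
For every $X\in\Cc$, the functor $X\bt-$ is exact.
\end{thm}

\pf Let $M$ be the direct sum of $X$ and all the irreducible objects. It suffices to show that $T=M\bt-$ is exact. Put $M_k=T^kV$. By Proposition \ref{assoc}, $T^k\cong M_k\bt-$ and $M_{j+k}\cong M_j\bt M_k$. Write $\ell$ for length, and set
$$a_k=\ell(M_k),\qquad r_k=\dim\Hom(M_k,V).$$
By right exactness there is a constant $C$ such that $\ell(A\bt B)\le C\ell(A)\ell(B)$ for all $A,B$. In particular $a_{j+k}\le Ca_ja_k$.

The largest semisimple quotient of $M_k$ has length at least $a_k/\ell(G)$. By \eqref{ev}, each of its summands yields a copy of $V$ in a semisimple quotient of $M\bt M_k$. So $r_{k+1}\ge a_k/\ell(G)$. Hence there is $\kappa>0$ with
$$r_k\ge\kappa a_k\quad\text{for all }k\ge0.$$
The epimorphism $M_k\to V^{r_k}$ induces natural epimorphisms
$$\pi_k:T^kA\to A^{r_k}.$$

Suppose that $f:A\to B$ is injective and $N=\ker Tf\ne0$. Let $J_k$ be the image of $T^kf$, and let $N_k$ be the kernel of the epimorphism $TJ_k\to J_{k+1}$. Since $f$ is injective, $\pi_k$ factors through $J_k$. So we get a map $TJ_k\to(TA)^{r_k}$.

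We claim that the image of $N_k$ under this map contains $N^{r_k}$. Consider
$$M_k\bt N\to M_k\bt(M\bt A)\cong M\bt(M_k\bt A)\to TJ_k.$$
By naturality in $A$, this map becomes zero in $T^{k+1}B$. So it lands in $N_k$. By naturality in $M_k$, its composite with $TJ_k\to(TA)^{r_k}$ is the map
$$M_k\bt N\twoheadrightarrow N^{r_k}\subset(TA)^{r_k}$$
followed by an automorphism of $(TA)^{r_k}$ that is natural in $A$. Such an automorphism preserves $N^{r_k}$, the kernel of $(Tf)^{r_k}$. This proves the claim.

Now consider the chain of epimorphisms
$$T^nA=T^nJ_0\to T^{n-1}J_1\to\cdots\to J_n.$$
For $j+k=n-1$, the kernel of $T^{j+1}J_k\to T^jJ_{k+1}$ is the image of $T^jN_k$. Map this kernel to $T^j((TA)^{r_k})$, and then by $\pi_j$ to $(TA)^{r_jr_k}$. By the claim, the image contains $N^{r_jr_k}$. So the kernel has length at least $r_jr_k$. Summing over the chain gives
$$\ell(T^nA)\ge\sum_{j+k=n-1}r_jr_k\ge\kappa^2C^{-1}\,n\,a_{n-1}.$$
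On the other hand, $\ell(T^nA)\le Ca_{n-1}\ell(TA)$. Since $a_{n-1}>0$ by \eqref{ev}, this is impossible for large $n$. \qed

\section{Rationality}

\begin{lem}\label{proj}
If $P=\Delta(h)$ is projective in $\Cc$, then it is irreducible.
\end{lem}

\pf Put $L=L(h)$, so that $P$ is the projective cover of $L$. By \eqref{fus},
\begin{equation}\label{mult}
b(A,B,P)=\dim\Hom(P,(A\bt B)')=[A\bt B:L].
\end{equation}
By Theorem \ref{exact}, this number is additive in $B$.

Suppose that the kernel of $P\to L$ has a composition factor $L_1$. By Theorem \ref{exact}, the module $L\bt(L_1\bt P)$ has the subquotient $L\bt(L_1\bt L_1)$. The latter maps onto $L$ by \eqref{ev}. So $b(L,L_1\bt P,P)\ne0$ by \eqref{mult}. By \eqref{rep} there is a nonzero map
$$L_1\bt P\to Z_0(L,P),$$
with $L$ at $1$ and $P$ at $\infty$. Let $J$ be its image, and let $k$ be an eigenvalue of $L_0$ on the lowest degree subspace of $J$. Both $J$ and $J'$ contain a singular vector of weight $k$.

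A nonzero map $\Delta(k)\to J\subset Z_0(L,P)$ shows that $b(L,\Delta(k),P)\ne0$. A nonzero map $\Delta(k)\to J'$ gives a nonzero map $L_1\bt P\to\Delta(k)'$, so $b(L_1,P,\Delta(k))\ne0$. By additivity and the symmetry in Lemma \ref{sym},
$$b(\Delta(k),P,P)\ge b(\Delta(k),L,P)+b(\Delta(k),L_1,P)\ge2.$$
This contradicts the bound in Lemma \ref{sym}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} First let $\F$ be algebraically closed. Suppose that some $L(h)$ is not projective in $\Cc$, and choose one with $\delta(h)$ minimal. A projective irreducible object is also injective, by duality. So every object of $\Cc$ is uniquely the direct sum of projective irreducible objects and a module $M$ having no such composition factor.

The module $M$ vanishes in degrees below $\delta(h)$. Thus $\Hom(\Delta(h),M)$ is the $h$-eigenspace of $L_0$ in $M(\delta(h))$, which is an exact functor of $M$. So $\Delta(h)$ is projective. By Lemma \ref{proj} it equals $L(h)$, a contradiction. Hence $\Cc$ is semisimple. By Proposition \ref{cat}(3), every $V$-module is a direct sum of modules $L(h)$ with $h\in S\subset\F_p$.

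Now let $\F$ be arbitrary, and let $M$ be a weak $L(c,0)_\F$-module. For $h\in\F_p$, let $\Omega_h$ be its space of singular vectors of weight $h$. The formation of $\Omega_h$ and of $L(c,h)_\F$ commutes with extension of scalars. So the natural isomorphism $\bigoplus_hL(c,h)\otimes\Omega_h\cong M$ over $\bar\F$ descends to $\F$. If $M$ is admissible, the spaces $\Omega_h$ are graded, and the decomposition is one of admissible modules. \qed

\section{Irreducible modules and reduction modulo $p$}

For coprime $r,s\ge2$ put
$$h^{r,s}_{m,n}=\frac{(ms-nr)^2-(r-s)^2}{4rs}\qquad(0<m<r,\ 0<n<s).$$
We recall the following from \cite{FF} and \cite{W1}. Over $\mathbb Q$, the vacuum module of central charge $c_{r,s}$ has a singular vector $v$ of degree $d=(r-1)(s-1)$. The operator $o(v)$ acts on a highest weight vector of weight $h$ by
$$\kappa\prod(h-h^{r,s}_{m,n}).$$
The product runs over the $d/2$ distinct weights, and $\kappa$ is the coefficient of $L_{-2}^{d/2}\vac$ in $v$.

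\begin{prop}\label{kac}
Suppose that $p\nmid rs$, that $(r-1)(s-1)\le p$, and that $c=c_{r,s}$ in $\F$. If $L(c,h)_\F$ is an $L(c,0)_\F$-module, then $h$ is one of the $h^{r,s}_{m,n}$ in $\F$.
\end{prop}

\pf Scale $v$ so that it is $p$-integral with nonzero reduction. The reduction is singular, so it lies in $I$. It remains to show that $p\nmid\kappa$.

Let $\Phi\in\F[X_2,X_3,\dots]$ be the part of the reduction of top PBW length, where $X_n$ stands for $L_{-n}$. Let $n$ be the largest index occurring in $\Phi$. If $n>2$, applying $L_{n-2}$ gives
$$(2n-2)X_2\,\pa\Phi/\pa X_n=0.$$
This is impossible, since $d\le p$ implies that $n-1$ and all exponents are less than $p$. So $\Phi$ is a nonzero multiple of $X_2^{d/2}$. \qed

\medskip

One element $c\in\F$ may come from several pairs $(r,s)$, and each pair gives a restriction. Let $L(c,h)_{(p)}$ be the lattice over $\Z_{(p)}$ generated under the $L_n$ by the highest weight vector of the complex module $L(c,h)$.

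\begin{cor}
(1) If $p\equiv1\pmod{10}$, then $L(-\frac{22}5,0)_\F$ is the only irreducible module over itself.

(2) If $p\equiv7\pmod{10}$, then $\F\otimes L(\frac7{10},0)_{(p)}$ is neither simple nor rational.
\end{cor}

\pf Let $r=2$ in case (1) and $r=4$ in case (2). The central charge is $c=c_{r,5}$. We have $p=5s-2r$ with $s\ge3$ odd. Since $2/s=5/r$ in $\F$, we also have $c=c_{2,s}$ in $\F$.

Let $h=-\frac15$ in case (1) and $h=\frac3{80}$ in case (2). This is the weight $h^{r,5}_{m,n}$ with $5m-rn=\pm r/2$. Suppose that $h=h^{2,s}_{1,n'}$ in $\F$, and put $k=s-2n'$. Comparing the two expressions for $24h+1-c$ gives $5k\equiv\pm r\pmod p$. The integer $5k\mp r$ is odd and has absolute value at most $p+2$. So it equals $p$ or $-p$. Modulo $5$ this says $r\equiv\pm2r$, which is false. By Proposition \ref{kac} for the pair $(2,s)$, the module $L(c,h)_\F$ is not an $L(c,0)_\F$-module.

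In case (1), Proposition \ref{kac} for the pair $(2,5)$ now leaves only the weight $0$.

In case (2), $\F\otimes L(c,h)_{(p)}$ is a highest weight module for $\F\otimes L(c,0)_{(p)}$. So the latter is not $L(c,0)_\F$, and it is not simple. As a module over itself it is generated by its one-dimensional degree zero subspace, so it is not completely reducible. \qed

\medskip

Conjecture 1(1) of \cite{W2} predicts that $\F\otimes L(\frac7{10},0)_{(p)}$ is irreducible for all $p>18$. Part (2) gives infinitely many counterexamples, beginning with $p=37$. In each of them the simple quotient is still rational, by Theorem \ref{main}.

\begin{thebibliography}{DMZ}

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, {\em Proc. Symp. Pure Math.} {\bf 56} II (1994), 295--316.

\bibitem[DR]{DR} C. Dong and L. Ren, Vertex operator algebras associated to the Virasoro algebra over an arbitrary field, {\em Trans. AMS} {\bf 368} (2016), 5177--5196; arXiv:1308.0087.

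\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem[FF]{FF} B. Feigin and D. Fuchs, Verma modules over the Virasoro algebra, {\em Lect. Notes in Math.} {\bf 1060}, Springer, 1984, 230--245.

\bibitem[G1]{G1} C. Griffin, Modular Zhu algebra theory and Virasoro vertex algebras, arXiv:2607.05584.

\bibitem[G2]{G2} C. Griffin, Conformal blocks for modular vertex algebras, arXiv:2609.38376.

\bibitem[H]{H} H. Huang, The first modular Zhu algebra of $L(\frac12,0)_F$ in characteristic 7, arXiv:2610.15448.

\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra I, II, {\em Selecta Math.} {\bf 1} (1995), 699--786.

\bibitem[I]{I} J. Igusa, On the algebraic theory of elliptic modular functions, {\em J. Math. Soc. Japan} {\bf 20} (1968), 96--106.

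\bibitem[JLM]{JLM} X. Jiao, H. Li and Q. Mu, Modular Virasoro vertex algebras and affine vertex algebras, {\em J. Algebra} {\bf 519} (2019), 273--311; arXiv:1711.00985.

\bibitem[KM]{KM} N. Katz and B. Mazur, {\em Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Studies {\bf 108}, Princeton, 1985.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras I, II, {\em J. Amer. Math. Soc.} {\bf 6} (1993), 905--1011.

\bibitem[LM]{LM} H. Li and Q. Mu, Symmetric invariant bilinear forms on modular vertex algebras, {\em J. Algebra} {\bf 513} (2018), 435--465.

\bibitem[M1]{M1} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras, arXiv:2108.01898.

\bibitem[M2]{M2} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[S]{S} J. Silverman, {\em Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Math. {\bf 151}, Springer, 1994.

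\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, {\em Adv. Stud. Pure Math.} {\bf 19} (1989), 459--566.

\bibitem[W1]{W1} W. Wang, Rationality of Virasoro vertex operator algebras, {\em Int. Math. Res. Not.} (1993), no. 7, 197--211.

\bibitem[W2]{W2} W. Wang, Some conjectures on modular representations of affine $\mathfrak{sl}_2$ and Virasoro algebra, arXiv:1608.07896.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
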